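\documentclass[letterpaper,11pt,reqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Nb}{\mathcal{N}_\bullet}
\newcommand{\curv}{\mathsf{curv}}
\newcommand{\sSet}{s\mathsf{Set}}
\newcommand{\sainf}{A[1]_\infty}
\newcommand{\df}[1]{\textbf{\textit{#1}}}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\gr}{gr}
\newcommand{\id}{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem 1}
\newtheorem*{theoremB}{Theorem 2}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\textbf{A direct proof of the Goldman-Millson theorem\\ for $A_\infty$-algebras}}
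\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.\ Milham and C.\ Rogers proved that a filtered $\infty$-quasi-isomorphism between complete $A_\infty$-algebras, over any field, induces a homotopy equivalence between their nerves. We give a short, self-contained proof. One extension lemma is established by successive approximation, and two applications of it produce the homotopy inverse and both homotopies. The argument needs no homotopy theory of $A_\infty$-algebras, no homotopy groups, and not even the Kan condition, which comes out as a corollary. It also applies to curved $A_\infty$-algebras over any commutative ring.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
Hensel's lemma solves a nonlinear equation over a complete ring by solving its linearization once at each order. The Goldman-Millson theorem has a similar shape: its hypothesis concerns only the linear part of a morphism, while its conclusion concerns the solutions of the nonlinear Maurer-Cartan equation. In this note we prove the $A_\infty$ version of the theorem by Hensel's method alone. We begin by describing the earlier proofs.

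\paragraph{The Lie case}
W.\ Goldman and J.\ Millson \cite{GM} showed, by order-by-order obstruction theory, that quasi-isomorphic dg Lie algebras in characteristic zero have equivalent Deligne groupoids. V.\ Hinich \cite{Hinich} and E.\ Getzler \cite{Getzler} replaced the groupoid with a simplicial set, and V.\ Dolgushev and C.\ Rogers \cite{DR} proved that this simplicial set is homotopy invariant under filtered $\infty$-quasi-isomorphisms of complete $L_\infty$-algebras. Their proof treats abelian algebras first, climbs the tower of nilpotent quotients, and passes to the limit.

More recently, Getzler \cite{Getzler:hol} gave a proof for curved $L_\infty$-algebras in characteristic zero. He constructs pullbacks of fibrations, shows by a fixed point iteration that acyclic fibrations are surjective on Maurer-Cartan elements, and reaches general weak equivalences through K.\ Brown's factorization lemma \cite{Brown}. In positive characteristic, V.\ Roca i Lucio \cite{RiL} has proved an invariance theorem for absolute partition $L_\infty$-algebras.

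\paragraph{The associative case}
The \emph{nerve} of a complete $A_\infty$-algebra $A$ is the simplicial set $\Nb(A)=\MC(A\otimes N^*(\Delta^\bullet))$, where $N^*$ denotes normalized cochains. N.\ de Kleijn and F.\ Wierstra \cite{DW} proved that it is a Kan complex, and asked whether it is homotopy invariant. The affirmative answer is the main theorem of A.\ Milham and C.\ Rogers \cite[Thm.\ 6.1]{MR}. Their proof rests on:
\begin{itemize}
\item filtered splittings and contractions, which decompose an acyclic fibration as a product \cite[Props.\ 2.3, 5.2]{MR};
\item pullbacks along $\infty$-morphisms and Brown's factorization, which reduce the theorem to acyclic fibrations \cite[Props.\ 5.5, 5.6]{MR};
\item the Dold-Kan correspondence, for the abelian case \cite[Prop.\ 7.1]{MR};
\item the Kan property from \cite{DW} and Whitehead's theorem, to pass from homotopy groups to a homotopy equivalence.
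\end{itemize}

\subsection*{Main results}
We prove the same theorem with none of these ingredients. An $\infty$-morphism is called a \emph{weak equivalence} if its linear term is a quasi-isomorphism on every stage of the filtration.

\begin{theoremA}[Thm.\ \ref{thm:GM}]
Over any field, a weak equivalence $\Phi\colon A\to B$ of complete $A_\infty$-algebras induces a homotopy equivalence $\Nb(\Phi)\colon\Nb(A)\to\Nb(B)$.
\end{theoremA}

A simplicial map into a nerve is a cochain satisfying the Maurer-Cartan equation. So a map $G\colon\Nb(B)\to\Nb(A)$, together with a homotopy from the identity to $\Nb(\Phi)\circ G$, is a pair of cochains satisfying a system of equations. The linearization of this system can be solved precisely because $\Phi$ is a weak equivalence, and we solve the system itself one order at a time (Lemma \ref{lem:ext}). The same lemma then supplies the second homotopy. Because we solve for both cochains \emph{simultaneously}, we never have to replace $\Phi$ by a fibration.

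The individual tools are known. The iteration goes back to \cite{GM}, and its closest relative is Getzler's argument for acyclic fibrations in \cite{Getzler:hol}. The description of maps into a nerve appears, in the Lie case, in that paper and in the work of R.\ Bandiera \cite{Bandiera}. Lemma \ref{lem:ext} is modeled on the homotopy extension and lifting property of J.\ M.\ Boardman and R.\ Vogt \cite{BV}, and the passage from that property to a homotopy inverse is classical \cite[Ch.\ 10]{May}, \cite{Vogt}. A related criterion for weak equivalences is due to K.\ Behrend and Getzler \cite[Thm.\ 5.1]{BG}. Our contribution is to verify the property directly, for an arbitrary weak equivalence.

The proof only does linear algebra on the associated graded complexes, and it never splits a filtration. It therefore also gives a curved version of the theorem, which was left for future work in \cite[Rmk.\ 6.4]{MR}.

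\begin{theoremB}[Thm.\ \ref{thm:curved}]
Over any commutative ring, an $\infty$-morphism of complete curved $A_\infty$-algebras which is a quasi-isomorphism on associated graded complexes induces a homotopy equivalence of nerves.
\end{theoremB}

\section{Preliminaries}\label{sec:prelim}
Until Sec.\ \ref{sec:curved} we work over a field $\FF$, with no restriction on its characteristic. Complexes are cohomologically graded and may be unbounded. Signs follow the Koszul rule.

\subsection{Cochains with coefficients in a complex}\label{sec:cochains}
Let $N_*(L)$ be the normalized chain complex of a simplicial set $L$, with $N_k(L)$ in degree $-k$, and let $N^*(L)$ be its dual, a dg algebra under the cup product. For a complex $V$, put
\[
V(L):=\Hom(N_*(L),V).
\]
An element of $V(L)^i$ is an arbitrary choice of a value in $V^{i-k}$ for each non-degenerate $k$-simplex of $L$, for all $k\geq0$. Thus cochains can be defined, extended and lifted one simplex at a time. For $K\subseteq L$, the cochains vanishing on $K$ form a subcomplex $V(L,K)$.

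We have $V(\Delta^m)=V\otimes N^*(\Delta^m)$. Since $L$ is the colimit of its simplices and $N_*$ preserves colimits, there is a natural identification
\begin{equation}\label{eq:yoneda}
V(L)^i=\Hom_{\sSet}\bigl(L,\,(V\otimes N^*(\Delta^\bullet))^i\bigr).
\end{equation}

\begin{lemma}\label{lem:linear}
The functor $V\mapsto V(L,K)$ preserves quasi-isomorphisms. If $H_*(L,K)=0$, then $V(L,K)$ is acyclic for every $V$.
\end{lemma}
\begin{proof}
Over a field, the cohomology of $V(L,K)=\Hom(N_*(L)/N_*(K),V)$ is naturally isomorphic to $\Hom(H_*(L,K),H^*(V))$.
\end{proof}

\subsection{Filtered complexes}
A complex $V$ with a filtration by subcomplexes $V=\cF_1V\supseteq\cF_2V\supseteq\cdots$ is \df{complete} if $V=\varprojlim V/\cF_nV$ in each degree. We write $\gr_nV:=\cF_nV/\cF_{n+1}V$. We filter $V(L)$ by the subcomplexes $(\cF_nV)(L)$. Looking at one simplex at a time, we see that $V(L)$ is complete if $V$ is, and that $\gr_n(V(L))=(\gr_nV)(L)$.

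\section{Complete \texorpdfstring{$\sainf$}{A[1]-infinity}-algebras and their nerves}\label{sec:alg}
As in \cite{DW,MR}, we shift degrees by one, so that all operations have degree $1$ and Maurer-Cartan elements have degree $0$.

\subsection{Algebras and \texorpdfstring{$\infty$}{infinity}-morphisms}
A \df{complete $\sainf$-algebra} is a complete complex $(A,d)$ with degree $1$ maps $Q_k\colon A^{\otimes k}\to A$ for $k\geq1$, where $Q_1=d$, such that for all $m\geq 1$
\begin{equation}\label{eq:Q}
\sum_{i+j+k=m}Q_{i+1+k}(\id^{\otimes i}\otimes Q_j\otimes\id^{\otimes k})=0.
\end{equation}
An \df{$\infty$-morphism} $\Phi\colon A\to B$ consists of degree $0$ maps $\Phi_k\colon A^{\otimes k}\to B$ for $k\geq1$, such that for all $m\geq1$
\begin{equation}\label{eq:Phi}
\sum_{i+j+k=m}\Phi_{i+1+k}(\id^{\otimes i}\otimes Q_j\otimes\id^{\otimes k})
=\sum_{r}\ \sum_{m_1+\dots+m_r=m}Q_r(\Phi_{m_1}\otimes\dots\otimes\Phi_{m_r}).
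\end{equation}
Both $Q_k$ and $\Phi_k$ are required to send $\cF_{n_1}\otimes\dots\otimes\cF_{n_k}$ into $\cF_{n_1+\dots+n_k}$.

We always write $f:=\Phi_1$. The morphism $\Phi$ is a \df{weak equivalence} if $f\colon\cF_nA\to\cF_nB$ is a quasi-isomorphism for all $n\geq1$. By the five lemma, this implies that
\begin{equation}\label{eq:gr}
f\colon\gr_nA\to\gr_nB\quad\text{is a quasi-isomorphism for all }n\geq1.
\end{equation}

\subsection{Maurer-Cartan elements}
For $x\in A^0$, set
\[
\curv(x):=\sum_kQ_k(x^{\otimes k})\in A^1,\qquad \Phi_*(x):=\sum_k\Phi_k(x^{\otimes k})\in B^0.
\]
The \df{Maurer-Cartan set} is $\MC(A):=\{x\in A^0\mid\curv(x)=0\}$. The following standard congruences are all that we need to know about these two maps.

\begin{lemma}\label{lem:cong}
Let $\Phi\colon A\to B$ be an $\infty$-morphism, $x\in A^0$, and $n\geq1$. Modulo $\cF_{n+1}$:
\begin{enumerate}
\item[\textup{(1)}] If $u\in\cF_nA^0$, then $\curv(x+u)\equiv\curv(x)+du$ and $\Phi_*(x+u)\equiv\Phi_*(x)+fu$.
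\item[\textup{(2)}] If $\curv(x)\in\cF_nA$, then $d\,\curv(x)\equiv0$ and $\curv(\Phi_*(x))\equiv f\,\curv(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $A=\cF_1A$, an operation $Q_k$ or $\Phi_k$ with $k\geq2$ takes values in $\cF_{n+1}$ as soon as one of its arguments lies in $\cF_n$. This gives (1). Next, evaluate \eqref{eq:Q} and \eqref{eq:Phi} on $x^{\otimes m}$ and sum over $m$. No signs arise, because $x$ has degree $0$, and we get
\[
\sum_{i,k\geq0}Q_{i+1+k}\bigl(x^{\otimes i}\otimes\curv(x)\otimes x^{\otimes k}\bigr)=0,
\]
\[
\sum_{i,k\geq0}\Phi_{i+1+k}\bigl(x^{\otimes i}\otimes\curv(x)\otimes x^{\otimes k}\bigr)=\curv(\Phi_*(x)).
\]
If $\curv(x)\in\cF_nA$, only the terms with $i=k=0$ survive modulo $\cF_{n+1}$. This gives (2).
\end{proof}

In particular, $\curv$ and $\Phi_*$ are continuous, and $\Phi_*$ sends $\MC(A)$ to $\MC(B)$.

\subsection{The nerve}\label{sec:nerve}
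For a finite-dimensional dg algebra $E$, the complex $A\otimes E$, filtered by $\cF_nA\otimes E$, is a complete $\sainf$-algebra with
\[
Q_k(a_1\otimes e_1,\dots,a_k\otimes e_k)=\pm\,Q_k(a_1,\dots,a_k)\otimes e_1\cdots e_k\qquad(k\geq2).
\]
The same formula with $\Phi_k$, $k\geq1$, defines an $\infty$-morphism $A\otimes E\to B\otimes E$. Both constructions are natural in $E$. The \df{nerve} of $A$ is
\[
\Nb(A):=\MC\bigl(A\otimes N^*(\Delta^\bullet)\bigr),
\]
and $\Nb(\Phi)$ is given by $\Phi_*$ in each dimension.

Let $L$ be a simplicial set. Using \eqref{eq:yoneda}, we apply $Q_k$ and $\Phi_k$ to cochains pointwise. This makes $A(L)$ a complete $\sainf$-algebra, and gives an $\infty$-morphism $A(L)\to B(L)$ whose linear term is composition with $f$. We denote it again by $\Phi$. The maps $\curv$ and $\Phi_*$ are also computed pointwise. Hence they commute with restriction to simplicial subsets, and
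\begin{equation}\label{eq:maps}
\MC(A(L))=\Hom_{\sSet}(L,\Nb(A)),
\end{equation}
with $\Phi_*$ on the left corresponding to composition with $\Nb(\Phi)$ on the right.

\section{Proof of the Goldman-Millson Theorem}\label{sec:GM}
Fix a weak equivalence $\Phi\colon A\to B$ of complete $\sainf$-algebras, and write
\[
X:=\Nb(A),\qquad Y:=\Nb(B),\qquad F:=\Nb(\Phi)\colon X\to Y.
\]

\begin{theorem}\label{thm:GM}
The map $F$ is a homotopy equivalence. More precisely, there exist a simplicial map $G\colon Y\to X$, a homotopy $Y\times\Delta^1\to Y$ from $\id_Y$ to $FG$, and a homotopy $X\times\Delta^1\to X$ from $\id_X$ to $GF$.
\end{theorem}

All three maps come from the following lemma.

\begin{lemma}\label{lem:ext}
Let $P$ and $L$ be simplicial subsets of a simplicial set $M$, with $H_*(M,P)=0$, and put $K:=P\cap L$. Suppose that $a\colon K\to X$ and $b\colon P\to Y$ satisfy $Fa=b|_K$. Then $a$ and $b$ extend to maps $x\colon L\to X$ and $y\colon M\to Y$ satisfying $Fx=y|_L$.
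\end{lemma}

\begin{proof}
We regard $a$ and $b$ as Maurer-Cartan cochains, using \eqref{eq:maps}. Call a pair $(x,y)\in A(L)^0\times B(M)^0$ \emph{admissible} if
\[
x|_K=a,\qquad y|_P=b,\qquad y|_L=\Phi_*(x).
\]
Given the first condition, the other two agree on $K$, since $\Phi_*(a)=b|_K$. So an admissible pair is specified by freely choosing the values of $x$ outside $K$ and the values of $y$ outside $P\cup L$. We must find one for which $\curv(x)$ and $\curv(y)$ vanish.

Start with any admissible pair. Its curvatures lie in $\cF_1$. We will show that an admissible pair with curvatures in $\cF_n$ is congruent modulo $\cF_n$ to one with curvatures in $\cF_{n+1}$. By completeness and continuity, the resulting sequence converges to an admissible pair with zero curvatures.

So let $(x,y)$ be admissible with curvatures in $\cF_n$, and put $V:=\gr_nA$ and $W:=\gr_nB$. Since $a$ and $b$ are Maurer-Cartan, the reductions of $\curv(x)$ and $\curv(y)$ modulo $\cF_{n+1}$ are relative cochains
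\[
\xi\in V(L,K)^1,\qquad\eta\in W(M,P)^1.
\]
By Lemma \ref{lem:cong}(2), they are cocycles and $f\xi=\eta|_L$.

\smallskip
\emph{The linear problem.} We claim that there are $u\in V(L,K)^0$ and $v\in W(M,P)^0$ with
\begin{equation}\label{eq:lin}
du=\xi,\qquad dv=\eta,\qquad fu=v|_L.
\end{equation}
By Lemma \ref{lem:linear} and \eqref{eq:gr}, the complex $W(M,P)$ is acyclic and $f\colon V(L,K)\to W(L,K)$ is a quasi-isomorphism. Choose $v$ with $dv=\eta$. Then $f\xi=d(v|_L)$. As $f$ is injective on cohomology, $\xi=du$ for some $u$. Now $v|_L-fu$ is a cocycle. As $f$ is surjective on cohomology, we can add a cocycle to $u$ so that $v|_L-fu=dw$ for some $w\in W(L,K)^{-1}$. Extend $w$ by zero to $M$. The extension vanishes on $P$, because $P\cap L=K$. Replacing $v$ by $v-dw$ gives \eqref{eq:lin}.

\smallskip
\emph{The correction.} Lift $u$ and $v$ to $\tilde u\in(\cF_nA)(L,K)^0$ and $\tilde v\in(\cF_nB)(M,P)^0$. Let $(x',y')$ be the admissible pair with $x'=x-\tilde u$, and with $y'=y-\tilde v$ outside $P\cup L$. On $P$ we also have $y'=b=y-\tilde v$. On $L$, Lemma \ref{lem:cong}(1) and \eqref{eq:lin} give
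\[
y'|_L=\Phi_*(x-\tilde u)\equiv\Phi_*(x)-f\tilde u\equiv(y-\tilde v)|_L\pmod{\cF_{n+1}}.
\]
Hence $y'\equiv y-\tilde v$ modulo $\cF_{n+1}$ on all of $M$. In particular, $(x',y')\equiv(x,y)$ modulo $\cF_n$. Using Lemma \ref{lem:cong}(1) and \eqref{eq:lin} once more,
\[
\curv(x')\equiv\curv(x)-d\tilde u\equiv0,\qquad
\curv(y')\equiv\curv(y)-d\tilde v\equiv0\pmod{\cF_{n+1}}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GM}]
We apply Lemma \ref{lem:ext} twice. In both cases $H_*(M,P)=0$, because $\Delta^1$, $\Delta^2$ and the horn $\Lambda^2_0$ all deformation retract onto the vertex $0$.

First take
\[
M=Y\times\Delta^1,\qquad P=Y\times\{0\},\qquad L=Y\times\{1\},
\]
and $b=\id_Y$. Here $K$ is empty. The lemma gives a map $G\colon Y\to X$ and a homotopy $H\colon Y\times\Delta^1\to Y$ from $\id_Y$ to $FG$.

Next, write $\Delta^{ij}$ for the edge of $\Delta^2$ from $i$ to $j$, so that $\Lambda^2_0=\Delta^{01}\cup\Delta^{02}$, and take
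\[
M=X\times\Delta^2,\qquad P=X\times\Lambda^2_0,\qquad L=X\times\Delta^{12}.
\]
Define $b$ to be the constant homotopy at $F$ on $X\times\Delta^{01}$, and the homotopy $H\circ(F\times\id)$ from $F$ to $FGF$ on $X\times\Delta^{02}$. On $K=X\times\{1,2\}$, define $a$ to be $\id_X$ at the vertex $1$ and $GF$ at the vertex $2$. Then $Fa=b|_K$. The lemma extends $a$ to a map $X\times\Delta^{12}\to X$, which is a homotopy from $\id_X$ to $GF$.
\end{proof}

The Kan condition was not used above. It is another special case of the lemma.

\begin{corollary}[\cite{DW}]\label{cor:Kan}
The nerve of a complete $\sainf$-algebra is a Kan complex.
\end{corollary}
\begin{proof}
Apply Lemma \ref{lem:ext} with $\Phi=\id$, $M=\Delta^m$, $P=\Lambda^m_i$ and $L=\varnothing$.
\end{proof}

\begin{remark}
The proofs in \cite{MR} and \cite{Getzler:hol} couple the source and target of $\Phi$ by means of a pullback in the category of $\infty$-morphisms, whose operations must be constructed and checked. Here the constraint $y|_L=\Phi_*(x)$ does this job. The admissible pairs only need to form a set.
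\end{remark}

\section{Curved algebras over a commutative ring}\label{sec:curved}
We now replace $\FF$ by a commutative ring $R$, with no flatness assumptions, and allow curvature in the sense of \cite{DW}. A \df{complete curved $\sainf$-algebra} has one more operation, a constant $Q_0\in A^1$. The relations \eqref{eq:Q} and \eqref{eq:Phi} are imposed for all $m\geq0$, and include the terms containing $Q_0$. Morphisms still have components $\Phi_k$ only for $k\geq1$, so that \eqref{eq:Phi} for $m=0$ reads $f(Q_0)=Q_0$. The series $\curv(x)$ acquires the constant term $Q_0$. The algebra $A\otimes N^*(\Delta^m)$ is given the constant $Q_0\otimes1$, and the nerve is defined as before.

The map $d=Q_1$ is no longer required to square to zero. However, the relations for $m=1$ read
\[
d^2=-Q_2(Q_0\otimes\id+\id\otimes Q_0),\qquad df-fd=\Phi_2(Q_0\otimes\id+\id\otimes Q_0).
\]
Both right-hand sides send $\cF_n$ into $\cF_{n+1}$, since $Q_0\in\cF_1A$. Hence $f\colon\gr_nA\to\gr_nB$ is still a map of complexes, and condition \eqref{eq:gr} makes sense. It is the notion of weak equivalence used for curved $L_\infty$-algebras in \cite{Getzler:hol}.

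\begin{theorem}\label{thm:curved}
Let $\Phi\colon A\to B$ be an $\infty$-morphism of complete curved $\sainf$-algebras over $R$ which satisfies \eqref{eq:gr}. Then $\Nb(\Phi)$ is a homotopy equivalence between (possibly empty) Kan complexes.
\end{theorem}
\begin{proof}
The identifications \eqref{eq:yoneda} and \eqref{eq:maps} and the proof of Lemma \ref{lem:cong} use neither that $R$ is a field nor that $d^2=0$, and they hold as written. In Sec.\ \ref{sec:GM}, we treated $d$ as a differential and $f$ as a chain map only on cochains with values in $\gr_nA$ and $\gr_nB$. So it suffices to prove Lemma \ref{lem:linear} over $R$.

The complex $C=N_*(L)/N_*(K)$ consists of free modules in dimensions $k\geq0$. By the usual induction on $k$, every chain map from $C$ to an acyclic complex is null-homotopic. Thus $\Hom(C,-)$ preserves acyclic complexes. It commutes with mapping cones, so it also preserves quasi-isomorphisms. If $C$ is itself acyclic, then $\id_C$ is null-homotopic, and so $\Hom(C,V)$ is acyclic for every $V$.
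\end{proof}

\begin{thebibliography}{99}

\bibitem{Bandiera} R.\ Bandiera, \emph{Descent of Deligne-Getzler $\infty$-groupoids}, arXiv:1705.02880.

\bibitem{BG} K.\ Behrend and E.\ Getzler, \emph{Geometric higher groupoids and categories}, arXiv:1508.02069.

\bibitem{BV} J.\ M.\ Boardman and R.\ M.\ Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math.\ 347, Springer, 1973.

\bibitem{Brown} K.\ S.\ Brown, \emph{Abstract homotopy theory and generalized sheaf cohomology}, Trans.\ Amer.\ Math.\ Soc.\ \textbf{186} (1973), 419--458.

\bibitem{DW} N.\ de Kleijn and F.\ Wierstra, \emph{On the Maurer-Cartan simplicial set of a complete curved $A_\infty$-algebra}, J.\ Homotopy Relat.\ Struct.\ \textbf{16} (2021); arXiv:1809.07743.

\bibitem{DR} V.\ A.\ Dolgushev and C.\ L.\ Rogers, \emph{A version of the Goldman-Millson theorem for filtered $L_\infty$-algebras}, J.\ Algebra \textbf{430} (2015), 260--302.

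\bibitem{Getzler} E.\ Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann.\ of Math.\ (2) \textbf{170} (2009), 271--301.

\bibitem{Getzler:hol} E.\ Getzler, \emph{Higher holonomy for curved $L_\infty$-algebras 1: simplicial methods}, arXiv:2408.11157.

\bibitem{GM} W.\ M.\ Goldman and J.\ J.\ Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ.\ Math.\ IH\'ES \textbf{67} (1988), 43--96.

\bibitem{Hinich} V.\ Hinich, \emph{Descent of Deligne groupoids}, Int.\ Math.\ Res.\ Not.\ (1997), no.\ 5, 223--239.

\bibitem{May} J.\ P.\ May, \emph{A concise course in algebraic topology}, University of Chicago Press, 1999.

\bibitem{MR} A.\ Milham and C.\ L.\ Rogers, \emph{On the Goldman-Millson theorem for $A_\infty$-algebras in arbitrary characteristic}, arXiv:2205.13099.

\bibitem{RiL} V.\ Roca i Lucio, \emph{Higher Lie theory in positive characteristic}, arXiv:2306.07829.

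\bibitem{Vogt} R.\ M.\ Vogt, \emph{The HELP-lemma and its converse in Quillen model categories}, arXiv:1004.5249.

\end{thebibliography}
\end{document}
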